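\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\Etr}{\mathsf{E}_{\mathsf{tract}}}
\newcommand{\Ntr}{\mathsf{N}_{\mathsf{tract}}}
\newcommand{\Ttr}{\mathsf{T}_{\mathsf{tract}}}
\newcommand{\EDQ}{\mathsf{EDQ}}
\newcommand{\NDQ}{\mathsf{NDQ}}
\newcommand{\lab}{\operatorname{lab}}

\title{A Trichotomy for Disjoint Paths with Regular Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph pattern may contain several regular path queries, and in Cypher the
paths that match them must not share an edge. The data complexity of such
patterns is known when there is only one path, and when the paths carry no
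label constraints. We determine it for every conjunction of regular path
queries whose end nodes are given. The problem is in AC$^0$, NL-complete, or
NP-complete. It is in NL if the query is closed under two operations on words:
skipping ahead within one path, and exchanging the ends of two paths.
Otherwise it is NP-complete. The analogous trichotomy holds for node-disjoint
paths. Together, these results contain the dichotomy of Fortune, Hopcroft, and
Wyllie and the trichotomies for regular simple path and trail queries. We also
show that the tractable queries can be recognized in polynomial space and that
their edge-disjoint matches can be enumerated with polynomial delay.
\end{abstract}

\section{Introduction}

Patterns in graph query languages are built from \emph{regular path queries}
(RPQs), which ask for a path whose labels spell a word of a regular language.
A pattern may combine several of them into a \emph{conjunctive RPQ} (CRPQ).
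Cypher requires that no edge is used twice in the match of an entire
pattern~\cite{Cypher}. The query-injective semantics of Figueira and
Romero~\cite{FR} requires node-disjoint paths. In both cases, evaluating a
fixed pattern means solving a disjoint paths problem in a directed graph, with
a regular constraint on each path.

Two slices of this problem are understood. Without label constraints, Fortune,
Hopcroft, and Wyllie~\cite{FHW} proved that it is tractable if all paths have a
common source or all have a common target, and NP-complete otherwise. For a
single path, the tractable languages were determined by Bagan, Bonifati, and
Groz~\cite{BBG} (simple paths) and by Martens, Niewerth, and Popp~\cite{MNP}
(trails). To our knowledge, no classification was known for patterns with two
or more regular constraints.

We give such a classification for any number of paths and for arbitrary regular
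languages, in the setting of these three results: the query is fixed, and the
input consists of a graph and the end nodes of the paths. We define a class
$\Etr$ by two closure laws. Under edge-disjoint semantics, queries in $\Etr$
can be evaluated in NL and all others are NP-complete
(Theorem~\ref{thm:main}). Dropping one side condition from the two laws gives
the classification for node-disjoint paths (Theorem~\ref{thm:node}).

The starting point of our algorithm is the method of~\cite{BBG,MNP}. One
guesses a constant-size \emph{summary} of a shortest solution and fills its
gaps with shortest paths. These cannot collide, since a collision would allow a
shortcut. Our first closure law and our hardness gadget also come from those
articles. For several paths the shortcut argument fails, because the path that
is cut into still needs its own end. We show that, for tractable queries, gaps
on different paths that can collide are completely interchangeable. They can
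therefore be filled together, by a minimum-cost flow.

\smallskip
\noindent\textbf{Related Work.}
Regular simple path queries go back to Mendelzon and Wood~\cite{MW}. Martens
and Trautner~\cite{MT} studied their parameterized complexity. Figueira and
Romero~\cite{FR} showed that evaluating CRPQs under injective semantics is
NP-complete in general, and mainly investigated containment. Undirected graphs
behave differently~\cite{MP}. There, any fixed number of disjoint paths can be
found in polynomial time, even with prescribed labels in a fixed finite abelian
group~\cite{Huynh}. All graphs in this article are directed.

\smallskip
\noindent\textbf{Several Paths versus One.}
The answer cannot be obtained by combining the known criteria. In each of the
following queries, all paths have the same source, and every language is
tractable on its own. The last column refers to edge-disjoint semantics.
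\begin{center}
\begin{tabular}{lll}
$Q_1$ & $(x,a^+,y)\wedge(x,(a+b)^+,y)$ & NP-complete\\
$Q_2$ & $(x,a^*b^*a^*,y)\wedge(x,a^+,y)$ & NL-complete\\
$Q_3$ & $(x,a^*b^*a^*,y)\wedge(x,a^*b^*a^*,y)$ & NP-complete\\
$Q_4$ & $(x,a^*b^*,y)\wedge(x,a^*b^*,z)$ & NL-complete
\end{tabular}
\end{center}
Under node-disjoint semantics, $Q_4$ becomes NP-complete.

\smallskip
\noindent\textbf{Outline.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:class} defines $\Etr$
and analyzes its structure, which is the main technical work. The trichotomy is
proved in Section~\ref{sec:trich} and transferred to node-disjoint paths in
Section~\ref{sec:node}. Sections~\ref{sec:rec} and~\ref{sec:enum} treat
recognition and enumeration.

\section{Preliminaries}\label{sec:prelim}

A \emph{graph} is a finite directed multigraph $G=(V,E)$ whose edges have
labels in a fixed finite alphabet $\Sigma$. A walk $p$ spells the word
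$\lab(p)$. It is a \emph{trail} if it repeats no edge.

A CRPQ is a conjunction of \emph{atoms} $(x_i,L_i,y_i)$, $1\le i\le k$, where
$x_i,y_i$ belong to a finite set $X$ of variables and $L_i$ is regular. Given
an assignment $\nu\colon X\to V$, a \emph{match} consists of pairwise
edge-disjoint trails $p_1,\dots,p_k$, where $p_i$ leads from $\nu(x_i)$ to
$\nu(y_i)$ and $\lab(p_i)\in L_i$.

We assume that $\nu$ is injective and that $\varepsilon\notin L_i$. Nothing is
lost by this. Arbitrary assignments fall into finitely many cases, according to
which variables coincide. In each case we identify these variables, delete the
atoms $(x,L,x)$ with $\varepsilon\in L$, and remove $\varepsilon$ from the
other languages.

It will be important not to record which trail serves which atom. A
\emph{profile} is a multiset of $k$ triples from $X\times\Sigma^+\times X$. A
CRPQ \emph{accepts} a profile if its triples can be listed as $(x_i,w_i,y_i)$
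with $w_i\in L_i$. More generally, a set $\cA$ of \emph{accepted} profiles is
\emph{regular} if there is a surjective morphism $\eta\colon\Sigma^*\to M$ onto
a finite monoid such that acceptance depends only on the variables and on the
$\eta$-images of the words. We identify a CRPQ with the regular set that it
accepts. All our classifications hold for arbitrary regular sets, and hence
also for unions of CRPQs with the same number of atoms.

A \emph{solution} consists of an accepted profile and $k$ pairwise
edge-disjoint trails, one from $\nu(x)$ to $\nu(y)$ with label $w$ for each
triple $(x,w,y)$. Its \emph{length} is its total number of edges. We study the
\emph{edge-disjoint query problem}.
\begin{center}
\fbox{\parbox{0.75\linewidth}{\centerline{$\EDQ(\cA)$}
\begin{tabular}{ll}
Given: & A graph $G$ and an injective assignment $\nu\colon X\to V$.\\
Question: & Is there a solution?
\end{tabular}}}
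\end{center}

Write $\alpha\approx\beta$ if $\eta(\alpha)=\eta(\beta)$. A nonempty word $e$
is \emph{idempotent} if $ee\approx e$. We fix $n\ge1$ such that $w^n$ is
idempotent for every nonempty $w$. We also fix $K$ such that every word of
length $K$ has an idempotent factor. For the existence of $K$, color each pair
of positions by the image of the factor between them, and use Ramsey's theorem
to find a monochromatic triangle.

For nonempty words, write $\alpha\preceq\beta$ if replacing an occurrence of
$\alpha$ by $\beta$ in an accepted profile always yields an accepted profile.
This preorder is compatible with concatenation, and $\alpha\approx\beta$
implies $\alpha\preceq\beta$.

\section{The Tractable Class}\label{sec:class}

\subsection{Warm-Up: Two Reasons for Tractability}

A walk with a label in $a^*b^*$ can be turned into a trail by deleting the part
between two visits of an edge. Two trails from $x$ to $y$ and from $x$ to $z$
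with labels in $a^+$ can be found for a different reason. If two such trails
meet, we may exchange their ends, so it does not matter which of them reaches
which target, and a flow computation suffices. We will see that these are the
only two reasons for tractability.

\subsection{Main Definition}

\begin{defi}\label{def:class}
A regular set $\cA$ is in $\Etr$ if the following laws hold for all idempotent
words $e,e'$ \emph{with the same first letter}, all words $u,u',v,v',m$, all
variables, and all multisets $\pi$ of further triples.
\begin{itemize}
\item[(A)] \emph{Abbreviation.} If $\{(x,\,u\,e\,m\,e'v,\,y)\}\uplus\pi$ is
accepted, then so is $\{(x,\,u\,e\,e'v,\,y)\}\uplus\pi$.
\item[(X)] \emph{Exchange.} If
$\{(x,\,u\,e\,v,\,y),\ (x',\,u'e'v',\,y')\}\uplus\pi$ is accepted, then so is
\[\{(x,\,u\,e\,e'v',\,y'),\ (x',\,u'e'e\,v,\,y)\}\uplus\pi.\]
\end{itemize}
\end{defi}

The definition does not depend on the choice of $\eta$. Indeed, replacing an
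idempotent word by one of its powers does not affect acceptance, and a suitable
power is idempotent for any other morphism as well. Law (A) says that
$eme'\preceq ee'$. In particular,
\begin{equation}\label{eq:del}
e\,m\,e\preceq e\qquad\text{for every idempotent $e$ and every word $m$.}
\end{equation}

For $k=1$, law (X) is vacuous and (A) defines the class $\Ttr$
of~\cite{MNP}. If all languages are $\Sigma^+$, then (A) is trivial and (X)
says that any two atoms share their source or their target. Pairwise
intersecting edges of a bipartite graph form a star, so this is the criterion
of~\cite{FHW}.

The queries $Q_2$ and $Q_4$ satisfy (A), because deleting letters preserves
their languages as long as the word stays nonempty. They also satisfy (X),
where $e,e'$ must be powers of the same letter. The query $Q_1$ violates (X)
with $e=a^n$ and $e'=(ab)^n$. For $Q_3$, take two copies of $a^nba^n$ and
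exchange at the last block of one copy and the first block of the other.

There is a simple sufficient condition. Recall that an expression in which no
letter occurs twice defines a \emph{local} language $L$: if $uav$ and $u'av'$
are in $L$ for a letter $a$, then so is $uav'$. Both laws follow directly from
this property in the next situation.

\begin{obs}\label{obs:sore}
Suppose that the atoms of a CRPQ can be divided into groups that use pairwise
disjoint sets of letters. Suppose also that, within each group, all atoms have
the same expression, no letter occurs twice in it, and the atoms have a common
source or a common target. Then the query is in $\Etr$.
\end{obs}

\subsection{The Inner Structure of Sets in $\Etr$}

Throughout this subsection, let $\cA\in\Etr$. We first show that an idempotent
word only restricts which letters may follow each other.

\begin{lem}\label{lem:insert}
Let $e$ be idempotent, and let $w$ be a word such that every factor of length
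two of $ewe$ occurs in $ee$. Then $e\preceq ewe$.
\end{lem}
\begin{proof}
Write $ewe=b_1\cdots b_r$. We show by induction on $j\ge|e|$ that there is an
idempotent $h$ with $e\preceq h$ that has both $ee$ and $b_1\cdots b_j$ as
factors. For $j=|e|$, take $h=ee$.

Suppose that $h$ works for $j<r$, and put $b=b_j$ and $b'=b_{j+1}$. Since $bb'$
occurs in $ee$, we can write $h=p\,b\,q=p'\,bb'\,q'$, where $pb$ ends with
$b_1\cdots b_j$. The words $h_1=(bqp)^n$ and $h_2=(bb'q'p')^n$ are idempotent
and start with $b$. By (A),
\[
h\approx h^{2n+2}=p\,h_1\,(bqp')\,h_2\,bb'q'\ \preceq\ p\,h_1h_2\,bb'q'=:h'.
\]
As $ph_1=h^np$, the word $h'$ contains $pbb'$. So $(hh')^n$ works for $j+1$.

For $j=r$, write $h=\alpha\,ewe\,\beta$. Then
$e\approx eee\preceq(e\alpha e)\,w\,(e\beta e)\preceq ewe$ by~\eqref{eq:del}.
\end{proof}

A \emph{transition set} is a nonempty set $T\subseteq\Sigma\times\Sigma$ that
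forms a strongly connected digraph on the letters occurring in it. A
\emph{$T$-word} is a nonempty walk in this digraph, written as a sequence of
letters. We will often use the following consequence of strong connectivity:
for any $T$-words $\alpha,\beta$ there is a word $t$ such that $\alpha t\beta$
is a $T$-word. The symbols $t,t',t_1,\dots$ always denote such connecting
words.

\begin{defi}
A \emph{slot} is a triple $(f,T,g)$, where $T$ is a transition set and $f,g$
are idempotent $T$-words, called its \emph{entry} and \emph{exit}. A
\emph{filling} of the slot is a $T$-word $fzg$, and $z$ is its \emph{interior}.

A \emph{skeleton} is a multiset of $k$ \emph{lines}
$(x,\,u_0\sigma_1u_1\cdots\sigma_ru_r,\,y)$, where $r\ge 0$, the $u_j$ are
words, and the $\sigma_j$ are slots. Its \emph{fixed words} are the $u_j$, the
entries, and the exits. Its \emph{size} is their total length. Filling all
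slots yields a profile, and the skeleton is \emph{valid} if all these profiles
are accepted.
\end{defi}

\begin{lem}\label{lem:skeleton}
Every accepted profile is obtained by filling a valid skeleton of size at most
$c:=k\,|M|\,(2K+1)$.
\end{lem}
\begin{proof}
Let $w$ be a word of the profile. As $u$ runs through the prefixes of $w$, the
sets $\eta(u)M$ form a descending chain. We can therefore write
$w=w_1a_1w_2\cdots a_{r-1}w_r$, with letters $a_j$ and $r\le|M|$, such that
$\eta(u)M$ does not change while a factor $w_j$ is read. In each $w_j$ of
length at least $2K$, choose an idempotent factor $f$ within the first $K$
letters and an idempotent factor $g$ within the last $K$ letters. The part
$fzg$ of $w_j$ will become a slot, and all other letters of $w$ stay fixed.
This gives the bound on the size.

Let $u$ be the prefix of $w$ before $f$. Since $\eta(ufzg)M=\eta(u)M$, there is
a word $v$ with $ufzgv\approx u$. Put $e=(fzgv)^n$, so that $ue\approx u$. Let
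$T$ be the set of factors of length two of $ee$. It is a transition set, and
$fzg$ fills $(f,T,g)$. For any other filling $fz'g$, Lemma~\ref{lem:insert}
gives $e\preceq e\,fz'gv\,e$. Hence, by~\eqref{eq:del},
\[
u\,fzg\ \approx\ ue\,fzg\ \preceq\ ue\,fz'\,g\,(v\,e\,fz)\,g\ \preceq\
ue\,fz'g\ \approx\ u\,fz'g .
\]
We can thus change the fillings one at a time, from right to left in each word,
and the profile stays accepted.
\end{proof}

Inside slots, the two laws apply at single letters. No idempotent word has to
be present at the point where we cut.

\begin{lem}\label{lem:switch}
Fill a valid skeleton so that two distinct slots read $f\,z\,a\,z_1g$ and
$f'z'a\,z_1'g'$, for some letter $a$.
\begin{enumerate}
\item[(1)] If the slots are on the same line, in this order, then replacing
everything from $f$ to $g'$ by $f\,z\,a\,z_1'g'$ yields an accepted profile.
\item[(2)] If they are on different lines, then exchanging the two suffixes
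that start at the displayed letters $a$, together with the target variables,
yields an accepted profile.
\end{enumerate}
\end{lem}
\begin{proof}
Let $T$ be the transition set of the first slot. Choose $t$ such that $gtf$ is
a $T$-word, and put $e=(a z_1g\,t\,fz)^n$. Then $fz\,e\,az_1g$ is also a
filling of this slot. The word $e$ ends with $fz$ and starts with $az_1g$. So
\eqref{eq:del}, applied to $f$ and to $g$, gives
\begin{equation}\label{eq:remove}
fz\,e\preceq fz\qquad\text{and}\qquad e\,az_1g\preceq az_1g .
\end{equation}
Define $e'$ in the same way for the second slot. Insert $e$ and $e'$; the
profile is accepted by validity. Both words are idempotent and start with $a$.
Now apply (A) in case~(1) and (X) in case~(2). This produces the factor
$fz\,e\,e'\,az_1'g'$ and, in case~(2), also the factor $f'z'\,e'e\,az_1g$.
Finally, remove all inserted words by~\eqref{eq:remove} and its counterpart for
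$e'$.
\end{proof}

Call two slots \emph{adjacent} if some letter occurs in both transition sets. A
\emph{cluster} is a connected component of this adjacency relation. Distinct
clusters use disjoint sets of letters. The next two lemmas show that the slots
of a cluster are interchangeable as soon as they lie on more than one line.

\begin{lem}\label{lem:merge}
Let $C$ be a cluster of a valid skeleton that meets at least two lines. The
skeleton stays valid if every slot of $C$ receives the union of all transition
sets of $C$.
\end{lem}
\begin{proof}
First consider two slots $(f,T,g)$ and $(f',T',g')$ on different lines that
share a letter $a$. We claim that both may receive $T\cup T'$, which is again a
transition set.

Choose an idempotent $e$ starting with $a$ such that the factors of length two
of $ea$ are exactly the pairs in $T$. Choose $e'$ likewise for $T'$. Fill the
two slots with $f\,t\,e\,a\,t_1g$ and $f't'e'a\,t_1'g'$, and all other slots
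arbitrarily. Two applications of (X) give
\[
(uev,\ u'e'v')\ \longmapsto\ (uee'v',\ u'e'ev)\ \longmapsto\
(u\,ee'e\,v,\ u'\,e'ee'\,v'),
\]
and the second application restores the target variables. Repeating this, we
can replace $e$ by $(ee')^ne$ and, simultaneously, $e'$ by $(e'e)^ne'$.

The word $h=(ee')^n$ is idempotent, and the factors of length two of $hh$ are
the pairs in $T\cup T'$. Let $fzg$ be any $(T\cup T')$-word. There is a word
$w$ containing $fzg$ such that $hwh$ is a $(T\cup T')$-word. By
Lemma~\ref{lem:insert}, we may replace $h$ by $hwh$. The first slot then reads
$f\alpha\,fzg\,\beta g$ for some words $\alpha,\beta$, and~\eqref{eq:del}
reduces this to $fzg$. The same argument with $(e'e)^n$ handles the second
slot. This proves the claim.

Apply the claim within $C$ until nothing changes. Adjacent slots on different
lines then have equal transition sets. Such a pair of slots exists, since $C$
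is connected and meets two lines. Let $T$ be their transition set. Any slot
that shares a letter with $T$ is on a different line from one of these two, so
its transition set is $T$ as well. By connectivity, all slots of $C$ have the
set $T$, which must be the union of the original sets.
\end{proof}

Now let all slots of a cluster $C$ have the same transition set $T$. Cut the
lines that meet $C$ between the entry and the exit of each slot of $C$. We
obtain three kinds of pieces: \emph{heads}, from a source variable to an entry;
\emph{links}, from an exit to an entry; and \emph{tails}, from an exit to a
target variable. The pieces may contain slots of other clusters.

A \emph{rewiring} continues each head by a sequence of links and a tail. It
uses every tail exactly once and every link at most once. An entry $f$ and the
following exit $g$ form the slot $(f,T,g)$. Lines that do not meet $C$ are
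unchanged.

\begin{lem}\label{lem:rewire}
If the skeleton is valid and $C$ meets at least two lines, then every rewiring
is valid.
\end{lem}
\begin{proof}
We use two operations on slots $(f,T,g)$ and $(f',T,g')$ of $C$. Both preserve
validity. Fix a letter $a$ of $T$.

\emph{Swapping.} If the slots are on different lines, exchange the rests of the
two lines, starting with $g$ and $g'$. To check validity, let $fzg'$ and
$f'z'g$ be fillings of the new slots. Fill the old slots with
\[
fzg'\,t\,a\,t_1\,g\qquad\text{and}\qquad f'z'g\,t'\,a\,t_1'\,g'.
\]
Lemma~\ref{lem:switch}(2) turns these into $fzg'\,t\,a\,t_1'\,g'$ and
$f'z'g\,t'\,a\,t_1\,g$, which reduce to $fzg'$ and $f'z'g$ by~\eqref{eq:del}.

\emph{Deleting.} If the slots are on the same line, in this order, replace them
and everything between them by $(f,T,g')$. Validity follows in the same way,
using Lemma~\ref{lem:switch}(1).

Two swaps move a link $B$ into any slot of $C$ on another line. With bars
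denoting slots of $C$, they are
\[
(A\,|\,B\,|\,A',\ \ D\,|\,D')\ \longmapsto\ (A\,|\,D',\ \ D\,|\,B\,|\,A')\
\longmapsto\ (A\,|\,A',\ \ D\,|\,B\,|\,D').
\]
Every line that starts with a head keeps at least one slot of $C$, and there
are at least two such lines. So, with at most two moves, a link can be put into
any slot of $C$. A swap at the last slots of $C$ on two lines exchanges their
tails. Hence we can reach every rewiring that uses all links. To omit some
links, place them consecutively on one line and delete them.
\end{proof}

\section{The Trichotomy}\label{sec:trich}

\begin{thm}\label{thm:main}
Let $\cA$ be a regular set of profiles.
\begin{enumerate}
\item[(1)] If $\cA$ is finite, then $\EDQ(\cA)$ is in AC$^0$.
\item[(2)] If $\cA$ is infinite and in $\Etr$, then $\EDQ(\cA)$ is NL-complete.
\item[(3)] If $\cA\notin\Etr$, then $\EDQ(\cA)$ is NP-complete.
\end{enumerate}
\end{thm}

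\subsection{Finite Sets}

If $\cA$ is finite, solutions have bounded length. Their existence is then
expressed by a first-order formula, which proves (1). Finite sets belong to
$\Etr$: none of their words has an idempotent factor, as such a factor could be
repeated.

\subsection{Sets in $\Etr$}

Fix $\cA\in\Etr$, and let $c$ be as in Lemma~\ref{lem:skeleton}.

\begin{defi}
A \emph{summary} in $G$ is a skeleton of size at most $c$, together with an
edge of $G$ for each position of its fixed words. These \emph{summary edges}
are pairwise distinct and carry the corresponding letters.

A \emph{connection} from a slot $(f,T,g)$ to a slot $(f',T,g')$ is a possibly
empty sequence $z$ of non-summary edges such that the last edge of $f$, the
edges of $z$, and the first edge of $g'$ form a walk labeled by a $T$-word. A
\emph{completion} of a slot is a connection from the slot to itself.
\end{defi}

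There are polynomially many summaries. A shortest connection repeats no edge,
because the part between two visits of an edge can be cut out.

The following procedure tries to turn a summary into a solution. It treats the
clusters one at a time. The case distinction for a cluster $C$ refers to the
skeleton at the moment when $C$ is treated.

\begin{description}
\item[Case 1: $C$ lies on one line.] Go through its slots from left to right.
For each, choose a shortest completion that avoids the completions chosen
before.
\item[Case 2: $C$ meets several lines.] Give all its slots the union of their
transition sets. Choose a permutation $\rho$ of $C$ and pairwise edge-disjoint
connections from each $\sigma\in C$ to $\rho(\sigma)$, without repeated edges,
such that their total length is minimum over all such choices. Starting from
the heads, continue after the entry of $\sigma$ with the exit of
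$\rho(\sigma)$. This defines a rewiring. If it omits a link, give up. Otherwise
it becomes the current skeleton, and the connections become the completions of
its new slots.
\end{description}

The procedure also gives up if a required choice does not exist. At the end, it
tests whether the summary edges and completions form a solution, and outputs it
if they do.

\begin{lem}\label{lem:correct}
If a solution exists, then for some summary the procedure outputs a shortest
solution.
\end{lem}
\begin{proof}
Take a shortest solution and a valid skeleton for its profile from
Lemma~\ref{lem:skeleton}. Its edges at the fixed positions give a summary. We
run the procedure on this summary and maintain the following invariant:
\begin{quote}
The current skeleton is valid. Some shortest solution $P$ fills it, uses the
summary edges at the fixed positions, and agrees with all completions chosen so
far.
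\end{quote}
Once all clusters are treated, the invariant says that the output is $P$. Note
that a connection for a cluster $C$ cannot meet the interior of a slot outside
$C$, since the two use different letters.

\emph{Case 1.} Let $\sigma=(f,T,g)$ be the current slot, and let $z_P$ be its
interior in $P$. Since $z_P$ is a candidate, the procedure finds a completion
$z$ with $|z|\le|z_P|$. Apart from $z_P$, the only parts of $P$ that $z$ could
meet are the interiors of later slots of $C$.

Suppose that it meets one, and let $d$ be the first edge of $z$ in such an
interior. Change the trail of $P$ on this line as follows. Follow it to the end
of $f$, follow $z$ up to and including $d$, and then resume the old trail after
$d$. By the choice of $d$, we still have $k$ pairwise edge-disjoint trails.
Their profile is accepted, by Lemma~\ref{lem:switch}(1) applied to the filling
that uses $z$ in $\sigma$ and agrees with $P$ elsewhere. We have added fewer
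than $|z|$ edges and removed at least $z_P$ and the edges of $g$. This is a
shorter solution, a contradiction.

Hence we can replace $z_P$ by $z$. By validity the result is a solution, and it
is not longer than $P$.

\emph{Case 2.} By Lemma~\ref{lem:merge}, the skeleton stays valid when the
transition sets are enlarged, and $P$ still fills it. The interiors of $P$ are
a feasible choice, with $\rho$ the identity. So the procedure finds connections
whose total length is at most that of these interiors. The rewiring is valid by
Lemma~\ref{lem:rewire}. Fill its slots from $C$ with the connections, and all
other slots as in $P$. This gives a solution that is not longer than $P$. Every
link contains a summary edge, so omitting a link would make this solution
strictly shorter. Thus no link is omitted, and the invariant holds again.
\end{proof}

\begin{lem}\label{lem:nl}
If $\cA\in\Etr$, then $\EDQ(\cA)$ is in NL, and a shortest solution can be
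computed in polynomial time. This also holds if $\nu$ is not required to be
injective.
\end{lem}
\begin{proof}
Run the procedure on all summaries. Every output is a solution, so this is
correct by Lemma~\ref{lem:correct}. We have not used that $\nu$ is injective.

For the complexity, consider the digraph whose nodes are the edges of $G$, with
an arc from $d$ to $d'$ if $d$ ends where $d'$ starts and
$(\lab(d),\lab(d'))\in T$. Case~1 asks for shortest paths in this digraph.
Case~2 asks for $|C|\le c$ node-disjoint paths of minimum total length, from the
last edges of the entries to the first edges of the exits, with an arbitrary
pairing. This is a minimum-cost flow problem with unit node capacities. It is
solved by $|C|$ augmentations along cheapest paths, in residual networks that
have arc costs in $\{-1,0,1\}$ and no negative cycles~\cite{AMO}.

In such a network, it is in NL to decide whether two nodes are joined by a walk
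with given upper bounds on cost and number of arcs. With this oracle, a
logspace transducer can output the lexicographically first among the cheapest
paths with fewest arcs. Shortest paths are a special case. For each summary,
the procedure composes a constant number of these transducers. The whole
algorithm therefore runs in logarithmic space with an NL oracle, and
L$^{\mathrm{NL}}=\mathrm{NL}$~\cite{Imm,Sze}.
\end{proof}

In the reductions, \emph{drawing} a word from $p$ to $q$ means adding a path
with this label and with new inner nodes. Each variable is assigned a node of
its own, and drawing a triple $(x,w,y)$ means drawing $w$ from $x$ to $y$. We
will always create exactly $k$ edges that leave variable nodes. The $k$ trails
of a solution must start with these $k$ edges, so no trail passes through a
variable node. In particular, every drawn triple is one of the trails.

If $\cA$ is infinite, it contains a profile $\{(x,uev,y)\}\uplus\pi$ with $e$
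idempotent. Given a digraph with nodes $s$ and $t$, replace each arc by a
drawing of $e$. Draw $ue$ from $x$ to $s$, draw $ev$ from $t$ to $y$, and draw
the triples of $\pi$. A solution exists exactly if $t$ is reachable from $s$.
This proves NL-hardness and completes the proof of Theorem~\ref{thm:main}(2).

\subsection{Sets not in $\Etr$}

Solutions have at most $|E|$ edges, so $\EDQ(\cA)$ is always in NP. For
hardness, we need a violation of the laws that cannot be repaired by mixing $e$
and $e'$.

\begin{lem}\label{lem:witness}
If $\cA\notin\Etr$, then (A) or (X) is violated by idempotent words $e,e'$ that
also satisfy
\begin{equation}\label{eq:mix}
e\,w\,e'\preceq ee'\quad\text{and}\quad e'w\,e\preceq e'e
\qquad\text{for all } w\in\{e,e'\}^*.
\end{equation}
\end{lem}
\begin{proof}
If~\eqref{eq:del} fails, then (A) is violated with $e'=e$, and~\eqref{eq:mix}
holds by idempotence. Otherwise, take any violation. In $ewe'$, use
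\eqref{eq:del} to reduce everything from the first to the last block $e$ to a
single $e$. What remains is $e(e')^j\approx ee'$ for some $j\ge1$. The second
inequality is symmetric.
\end{proof}

\begin{lem}\label{lem:hard}
If $\cA\notin\Etr$, then $\EDQ(\cA)$ is NP-hard.
\end{lem}
\begin{proof}
We reduce from the following NP-complete problem~\cite{FHW}: given a digraph
$D$ and distinct nodes $s_1,t_1,s_2,t_2$, are there edge-disjoint paths from
$s_1$ to $t_1$ and from $s_2$ to $t_2$?

Take a violation as in Lemma~\ref{lem:witness}, with the notation of
Definition~\ref{def:class}. After squaring $e$ and $e'$, we can write
$e=a\hat e$ and $e'=a\hat e'$ with $\hat e,\hat e'$ nonempty. Replace every arc
$(p,q)$ of $D$ by an $a$-edge from $p$ to a new node, and draw both $\hat e$
and $\hat e'$ from that node to $q$. A solution can cross each arc at most once
in total, and it may spell either $e$ or $e'$ when doing so. Draw the triples
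of $\pi$.

\emph{Suppose that (A) is violated.} Draw $ue$ from $x$ to $s_1$, draw $eme'$
from $t_1$ to $s_2$, and draw $e'v$ from $t_2$ to $y$. If $D$ has the two
disjoint paths, spell only $e$ on the first and only $e'$ on the second. The
resulting trail has a label $\approx ueme'v$, so we obtain a solution.

Conversely, a solution consists of the triples of $\pi$ and one further trail
from $x$ to $y$. If this trail uses the drawing of $eme'$, it yields the two
disjoint paths. If not, its label is $u\,ewe'\,v$ with $w\in\{e,e'\}^*$. By
\eqref{eq:mix}, the profile $\{(x,uee'v,y)\}\uplus\pi$ would then be accepted,
contrary to the violation.

\emph{Suppose that (X) is violated.} Draw $ue$ from $x$ to $s_1$, $ev$ from
$t_1$ to $y$, $u'e'$ from $x'$ to $s_2$, and $e'v'$ from $t_2$ to $y'$. Two
disjoint paths give a solution as before.

Conversely, a solution has two trails besides those of $\pi$. They enter $D$ at
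$s_1$ and $s_2$, and they leave it through the two distinct drawings at $t_1$
and $t_2$. If the trail that enters at $s_1$ leaves at $t_1$, we obtain the two
disjoint paths. Otherwise, the two triples are $(x,\,u\,ewe'\,v',\,y')$ and
$(x',\,u'\,e'w'e\,v,\,y)$ with $w,w'\in\{e,e'\}^*$. By~\eqref{eq:mix}, the
conclusion of (X) would hold, again a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Node-Disjoint Paths}\label{sec:node}

Let $\NDQ(\cA)$ be the problem that asks for a solution in which the inner
nodes of the $k$ trails are all distinct and lie outside $\nu(X)$. Let $\Ntr$
be the class of regular sets that satisfy (A) and (X) for \emph{all} idempotent
words $e,e'$, whatever their first letters. For $k=1$, this is the tractable
class of~\cite{BBG}. The query $Q_4$ is not in $\Ntr$, as $e=a^n$ and $e'=b^n$
show.

\begin{thm}\label{thm:node}
Theorem~\ref{thm:main} remains true if $\EDQ$ is replaced by $\NDQ$ and $\Etr$
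by $\Ntr$.
\end{thm}
\begin{proof}
The AC$^0$ and NP upper bounds and the NL lower bound are unchanged.
Lemma~\ref{lem:witness} holds for $\Ntr$ with the same proof. In
Lemma~\ref{lem:hard}, reduce from the problem of two node-disjoint
paths~\cite{FHW}, and replace each arc by a drawing of $e$ and a drawing of
$e'$. The rest of the argument is the same.

For the NL upper bound, let $\cA\in\Ntr$. Let $\#$ be a new letter, and let
$\varphi$ be the morphism with $\varphi(a)=\#a$. Obtain the regular set
$\cA^\#$ by replacing each triple $(x,w,y)$ with $(x^+,\varphi(w),y^-)$, where
$x^+$ and $y^-$ are new variables.

Split every node $p$ of $G$ into $p^-$ and $p^+$, and let an edge from $p$ to
$q$ lead from $p^+$ to $q^-$. If $p\notin\nu(X)$, add one $\#$-edge from $p^-$
to $p^+$. Assign $x^-$ to $\nu(x)^-$. Assign $x^+$ to a new node with $k$
parallel $\#$-edges to $\nu(x)^+$. This is a logspace reduction from
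$\NDQ(\cA)$ to $\EDQ(\cA^\#)$.

It remains to show that $\cA^\#\in\Etr$. Let $e,e'$ be idempotent factors in a
profile of $\cA^\#$ with the same first letter. They can be repeated, so they
have even length. If they start with a letter of $\Sigma$, then both end with
$\#$ and are preceded by $\#$. Shifting both occurrences one position to the
left does not change the words produced by (A) and (X). So we may assume that
$e=\varphi(e_0)$ and $e'=\varphi(e_0')$. After passing to powers, $e_0$ and
$e_0'$ are idempotent for $\cA$. The two laws for $\cA^\#$ are then the images
under $\varphi$ of the two laws for $\cA$.
\end{proof}

\section{Recognition}\label{sec:rec}

\begin{thm}
For a CRPQ whose languages are given by NFAs, membership in $\Etr$ is
PSPACE-complete, and membership in $\Ntr$ is in PSPACE.
\end{thm}
\begin{proof}
Let $\eta$ map a word to the tuple of its Boolean transition matrices in the
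given automata. A violation of (A) or (X) involves $O(k)$ words and variables.
We guess each word letter by letter and store only its image and its first
letter. Idempotence and acceptance can be tested on the images, the latter by
matching triples to atoms. So non-membership is in nondeterministic polynomial
space, which equals PSPACE. Hardness holds already for $k=1$, since testing
whether an NFA defines a language in $\Ttr$ is PSPACE-hard~\cite{MNP}.
\end{proof}

\section{Enumeration}\label{sec:enum}

\begin{thm}
If $\cA\in\Etr$, then the solutions of an instance of $\EDQ(\cA)$ can be
enumerated with polynomial delay.
\end{thm}
\begin{proof}
We use backtracking with an extension test, as in~\cite{Lawler}. First branch
over the set of the $k$ first edges, and order the trails by these edges. Then
build the trails in this order. Each step either appends an unused edge to the
current trail or declares that trail finished. The search tree has polynomial
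depth and degree, and each solution corresponds to exactly one leaf. It
suffices to test in polynomial time whether a node of the tree leads to a
solution.

For this test, try all subsets $I$ of the unfinished trails as the set of those
that receive further edges. Delete the edges used so far. For $i\in I$, assign
a new variable $z_i$ to the current end of trail $i$. Define a set $\cA'$ of
profiles $\{(z_i,w_i,y_i):i\in I\}$ with $y_i\in X$. Such a profile is in
$\cA'$ if appending each $w_i$ to trail $i$, with target $y_i$, yields a profile
in $\cA$.

The set $\cA'$ is regular. It satisfies (A) and (X), since applying a law to
the appended words is an application of the same law to the whole profile.
Only finitely many sets $\cA'$ arise, because $\cA'$ depends only on $I$, on
variables, and on $\eta$-images. Lemma~\ref{lem:nl} therefore provides the
test.
\end{proof}

For a CRPQ, each solution gives between $1$ and $k!$ matches, so the matches
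can be enumerated with polynomial delay as well.

\section{Conclusions and Lessons Learned}

We have classified the data complexity of all conjunctions of RPQs with given
end nodes, for edge-disjoint and for node-disjoint matches. Three points may be
useful in the design of query engines.
\begin{itemize}
\item Tractability cannot be checked atom by atom. Adding an atom with a
larger language, as in $Q_1$, or repeating an atom, as in $Q_3$, can make a
query NP-complete.
\item Every tractable query is evaluated by guessing a constant number of edges
and then computing shortest paths and flows.
\item Edge-disjointness is more forgiving than node-disjointness. We have
$\Ntr\subsetneq\Etr$, and Observation~\ref{obs:sore} gives a syntactic test for
a useful part of the larger class.
\end{itemize}

Two extensions are not covered by our results. The first concerns unions of
CRPQs with different numbers of atoms. In such a union, a collision between two
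paths may be resolved by discarding one of them.

The second concerns existentially quantified variables. Quantifying variables
of a tractable query keeps it in NL, but quantification can also turn a hard
query into a tractable one. Under node-disjoint semantics, $(x,(a^q)^+,x)$ is
NP-complete for every $q\ge2$ by Theorem~\ref{thm:node}. With $x$ quantified,
it asks for a directed cycle whose length is divisible by $q$. This is
decidable in polynomial time for $q=2$~\cite{RST}, and for $q\ge3$ it is listed
as open in~\cite{Amarilli}. A classification of queries with quantifiers would
have to resolve this question.

\end{document}
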